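\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ho}{\mathring H^1}

\begin{document}

\title[The degree of the mean field equation]{A short proof of the degree formula for the\\ mean field equation with two parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed surface $M$ of unit area we study the equation
$$
-\Delta u=\rho_1\left(\frac{h_1e^{u}}{\int_M h_1e^{u}}-1\right)-\rho_2\left(\frac{h_2e^{-u}}{\int_M h_2e^{-u}}-1\right).
$$
Jevnikar, Wei and Yang found its Leray--Schauder degree for $\rho_1\in(0,8\pi)\cup(8\pi,16\pi)$ and $\rho_2\notin8\pi\N$, by combining the Chen--Lin formula for the one-parameter equation with a fine analysis of bubbling solutions. We replace that analysis by a homotopy to a triangular system. The a priori bounds, including the quantization of the local masses, are proved directly from the Pohozaev identity and a holonomy estimate.
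\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected, orientable Riemannian surface with $|M|=1$. The subject of this paper is the equation
\begin{equation}\label{eq}
-\Delta u=\rho_1\left(\frac{h_1e^{u}}{\int_M h_1e^{u}}-1\right)-\rho_2\left(\frac{h_2e^{-u}}{\int_M h_2e^{-u}}-1\right),\qquad \int_Mu=0,
\end{equation}
with smooth positive weights $h_1,h_2$ and parameters $\rho_1,\rho_2>0$. It describes the statistical equilibrium of point vortices of both signs \cite{jm,os}. It is also a nonlocal form of the sinh-Gordon equation of constant mean curvature surfaces \cite{bob}.

We work in $\Ho=\{u\in H^1(M):\int_Mu=0\}$, with norm $\|u\|=\|\nabla u\|_{L^2}$ and open balls $B_R=\{\|u\|<R\}$. Let $G_p=G(\cdot,p)$ be the Green function, so that $-\Delta G_p=\delta_p-1$ and $\int_MG_p=0$. For a measure $\mu$ and a density $f$ we put
$$
G\mu=\int_MG(\cdot,y)\,d\mu(y),\qquad P(f)=\frac{Gf}{\int_Mf}.
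$$
The solutions of \eqref{eq} are then the zeros in $\Ho$ of
$$
\mathcal F(u)=u-\rho_1P(h_1e^u)+\rho_2P(h_2e^{-u}).
$$
We write $\deg(\mathcal F,\mathcal U)$ for the Leray--Schauder degree at $0$ on a bounded open set $\mathcal U$.

\medskip

The theory of the equation with one exponential is classical. Its blow up analysis is due to Brezis--Merle \cite{bm}, Li--Shafrir \cite{ls}, Li \cite{li} and, in the presence of singular sources, Bartolucci--Tarantello \cite{bt}. Its degree was computed by Chen and Lin. Set
$$
b_k=\binom{k-\chi(M)}{k}\quad(k\ge0),\qquad b_{-1}=b_{-2}=0,\qquad b_k^*=b_k+b_{k-1}+b_{k-2}.
$$
In particular $b_0=1$ and $b_1=1-\chi(M)$. We need their formula with no source and with one source of order two.

\begin{theoremA}[\cite{cl1,cl2}]
Let $h$ be smooth and positive, $p\in M$ and $\rho\in(8k\pi,8(k+1)\pi)$, where $k\geq0$ is an integer. On every ball of $\Ho$ containing all its zeros,
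\begin{itemize}
\item[(i)] the map $w\mapsto w-\rho P(he^{w})$ has degree $d_\rho=b_k$;
\item[(ii)] the map $w\mapsto w-\rho P(he^{w-8\pi G_p})$ has degree $b_k^*$.
\end{itemize}
\end{theoremA}

For equation \eqref{eq}, Ohtsuka and Suzuki \cite{os} found the quadratic relation between the two local masses at a blow up point. That these masses are multiples of $8\pi$ was shown in \cite{jwyz} for equal weights, by means of harmonic maps, and in \cite{jwy1} for general weights, by selecting and grouping bubbles. Variational existence results are in \cite{bjmr,jev1}, and a result on the parity of the degree is in \cite{jev2}. The next two theorems are due to Jevnikar, Wei and Yang \cite{jwy2}. Our purpose is to give short proofs of them.

\begin{theorem}\label{th:bound}
If $\rho_1,\rho_2\notin8\pi\N$, the solutions of \eqref{eq} form a bounded set in $C^1(M)$.
\end{theorem}

For such parameters $d_{SG}=\deg(\mathcal F,B_R)$ is therefore defined, and independent of $R$, when $R$ is large. The main theorem gives its value.

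\begin{theorem}\label{th:main}
Let $\rho_2\in(8k\pi,8(k+1)\pi)$, where $k\ge0$ is an integer. Then
$$
d_{SG}=\begin{cases}
b_k,&\rho_1\in(0,8\pi),\\
b_k-\chi(M)\,(b_k+b_{k-1}+b_{k-2}),&\rho_1\in(8\pi,16\pi).
\end{cases}
$$
\end{theorem}

If $\chi(M)\le0$, these numbers are positive. On the sphere, the second line equals $-1,-1,0,2$ for $k=0,1,2,3$. One thus recovers the existence results of \cite{jwy2}.

\begin{corollary}
In the range of Theorem \ref{th:main}, equation \eqref{eq} is solvable if $\chi(M)\le0$. It is also solvable if $M$ is a sphere, $\rho_1\in(8\pi,16\pi)$ and $k\in\{0,1,3\}$.
\end{corollary}

The proof in \cite{jwy2} follows the scheme introduced for Toda systems in \cite{llwy}, which has recently led to the complete $SU(3)$ formulas \cite{llwyz1,llwyz2}. One derives a shadow system for the limits of the bubbling solutions and makes it non-degenerate by perturbing the weights. One then locates the bubbling solutions by sharp estimates and computes their local degrees by a reduction. At the end the shadow system is decoupled and Theorem A is applied.

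We apply this last decoupling to the full problem, which makes the preceding steps unnecessary. As in \cite{jwy2}, we write $u=v-w$ and turn \eqref{eq} into a system. We then let the first parameter depend on the unknown: it rises from $0$ to $\rho_1$ across a distant shell $L<\|v\|<2L$. The region inside the shell contributes $b_k$. On the shell, every solution with $w$ in a fixed ball has $v$ close to some $8\pi G_p$, and this allows us to remove $w$ from the equation for $v$. The resulting system is triangular, its degree is a product, and we obtain
\begin{equation}\label{formula}
d_{SG}=b_k+(d_{\rho_1}-1)\,b_k^*.
\end{equation}
The closest argument known to us is that of Hu, Wang and Zhang \cite{hwz} for Toda systems. They express differences of degrees as the degree of an auxiliary problem with variable masses, and then localize that problem by deforming the Green kernel.

Theorem A, which is also an input in \cite{jwy2}, is the only result on mean field equations that we quote. Beyond it we use elliptic estimates, the Moser--Trudinger inequality, the Sard--Smale theorem \cite{sm} and the basic properties of the degree \cite{gd}. In particular we do not assume the quantization of the local masses. We deduce it from the classical zero curvature form of the sinh-Gordon equation (see \cite{bob}), which also underlies \cite{jwyz}: for variable weights the connection is no longer flat, but its curvature is small in $L^1$ on small discs. For Toda systems, local masses were related to monodromy in \cite{lwyz}, and a mass congruence of the same kind as ours appears in \cite[Section 2]{llwyz2}.

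\medskip

Section \ref{s:conc} contains the blow up analysis and the proof of Theorem \ref{th:bound}. Section \ref{s:system} introduces the system and describes its large solutions. Theorem \ref{th:main} is proved in Section \ref{s:proof}. The Appendix contains two local computations.

\section{The concentration phenomenon and the a priori bounds}\label{s:conc}

Recall that $G\ge-C$, that $|\nabla_xG(x,y)|\le C/\operatorname{dist}(x,y)$, and that $G(x,y)+\frac1{2\pi}\log|x-y|$ is smooth in an isothermal chart. Jensen's inequality for the measure $\mu/\mu(M)$ gives the estimate of \cite{bm}:
\begin{equation}\label{bm}
\int_Me^{qG\mu}\le C(q,m)\qquad\text{if }\mu\ge0,\quad\mu(M)\le m,\quad 0<q<4\pi/m .
\end{equation}
If $0\le g\in L^1$, we can split $g$ into a bounded part and a part of small mass. Hence $e^{Gg}\in L^q$ for every $q<\infty$. The first two lemmas are standard consequences of these facts; compare \cite{bat,bm,os}.

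\begin{lemma}\label{le:small}
Let $f_n$ be continuous functions with $0\le f_n\le Ce^{Gf_n}$ and $f_n\rightharpoonup\mu$ as measures. If $\mu(\{p\})<4\pi$, then the $f_n$ are uniformly bounded near $p$.
\end{lemma}

\begin{proof}
Take a closed disc $D$ centered at $p$ with $\mu(D)<4\pi$. On $\frac12D$ we have $Gf_n=G(f_n1_D)+O(1)$. By \eqref{bm}, $f_n$ is bounded in $L^q(\frac12D)$ for some $q>1$. H\"older's inequality now bounds $Gf_n$, and hence $f_n$, on $\frac14D$.
\end{proof}

\begin{lemma}\label{le:res}
Let $0\le g\in L^1(M)$. Suppose that $g=c\,|x|^{-\gamma}e^{Gg+O(1)}$ near the origin of an isothermal chart, with constants $c\ge0$ and $\gamma\in\R$. If $\gamma\ge2$, then $c=0$. In all cases there is $\delta\in(0,1)$ such that $g=O(|x|^{\delta-2})$ and $\nabla Gg=O(|x|^{\delta-1})$ as $x\to0$.
\end{lemma}

\begin{proof}
Since $Gg\ge-C$ and $g$ is integrable, either $c=0$ or $\gamma<2$. In both cases H\"older's inequality gives $g\in L^q$ near $0$ for some $q>1$. So $Gg$ is bounded near $0$, which gives the estimate for $g$. The gradient estimate follows from $\int_{\R^2}|x-y|^{-1}|y|^{\delta-2}\,dy=C_\delta|x|^{\delta-1}$.
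\end{proof}

The local masses will be determined by the next lemma, which is proved in the Appendix. Here $D_r=\{|x|<r\}\subset\R^2$ and $\Delta_0$ is the Euclidean Laplacian.

\begin{lemma}\label{le:local}
Let $U,\psi_1,\psi_2$ be smooth on $\overline{D}_r$, with $|\nabla\psi_j|\le\Lambda$. Suppose that
$$
-\Delta_0U=F_1-F_2,\qquad F_1=c_1|x|^{2\alpha}e^{\psi_1+U},\qquad F_2=c_2e^{\psi_2-U},
$$
with constants $c_1,c_2\ge0$ and $\alpha\in\{0,2\}$. Put $\sigma_j=\int_{D_r}F_j$. Then
\begin{equation}\label{poh}
\Big|2(1+\alpha)\sigma_1+2\sigma_2-r\!\int_{\partial D_r}\!\!\big((\partial_\nu U)^2-\tfrac12|\nabla U|^2+F_1+F_2\big)\Big|\le\Lambda r(\sigma_1+\sigma_2).
\end{equation}
If $\alpha=0$, then also
\begin{equation}\label{hol}
\big|e^{i(\sigma_1-\sigma_2)/4}-1\big|\le\sum_{j=1}^2\Big(\Lambda r\sqrt{\sigma_j}+\int_{\partial D_r}\sqrt{F_j}\Big).
\end{equation}
\end{lemma}

Now let $u_n$ solve \eqref{eq} with bounded parameters $\rho_{jn}\ge0$ and smooth positive weights $h_{jn}$ such that $\log h_{jn}$ is bounded in $C^1(M)$. The value $\rho_{jn}=0$ is allowed. We have $u_n=Gf_{1n}-Gf_{2n}$, where
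$$
f_{1n}=c_{1n}h_{1n}e^{u_n},\qquad f_{2n}=c_{2n}h_{2n}e^{-u_n},
$$
and the constants $c_{jn}\ge0$ are fixed by $\int_Mf_{jn}=\rho_{jn}$.

\begin{proposition}\label{pr:conc}
Along a subsequence, $f_{jn}\rightharpoonup\mu_j$ for $j=1,2$, the set $S$ of atoms of $\mu_1+\mu_2$ is finite, and $Gf_{jn}\to G\mu_j$ in $C^1_{loc}(M\setminus S)$. Moreover:
\begin{itemize}
\item[(i)] If $\mu_j$ has no atoms, then $f_{jn}$ is bounded in $L^\infty(M)$, and so $Gf_{jn}$ is bounded in $C^1(M)$.
\item[(ii)] For each $p\in S$ there is an integer $\ell\ne0$ such that
$$
\mu_1(\{p\})=4\pi\ell(\ell+1),\qquad\mu_2(\{p\})=4\pi\ell(\ell-1).
$$
\item[(iii)] If $\ell>0$ at some point, then $\mu_1$ is supported on $S$, and so $\mu_1(M)\in8\pi\N$. If $\ell<0$ at some point, the same holds for $\mu_2$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: convergence.} Since $\int_Me^{\pm u_n}\ge1$ by Jensen's inequality, the $c_{jn}$ are bounded. We may assume that $c_{jn}\to c_j$, that $h_{jn}\to\bar h_j>0$ uniformly, and that $f_{jn}\rightharpoonup\mu_j$. Both potentials $Gf_{jn}$ are uniformly bounded below, so $f_{jn}\le Ce^{Gf_{jn}}$. By Lemma \ref{le:small}, every atom of $\mu_j$ has mass at least $4\pi$, and $f_{jn}$ is locally uniformly bounded away from the atoms of $\mu_j$. This proves (i), the finiteness of $S$ and, by elliptic estimates, the convergence of $Gf_{jn}$. Put $u=G\mu_1-G\mu_2$. On $M\setminus S$ the $f_{jn}$ converge locally uniformly to the integrable functions
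$$
g_1=c_1\bar h_1e^{u},\qquad g_2=c_2\bar h_2e^{-u},
$$
and $\mu_j$ is the sum of $g_j$ and its atoms.

\emph{Step 2: the limit near an atom.} Fix $p\in S$ and put $m_j=\mu_j(\{p\})$ and $m=m_1-m_2$. Changing the sign of $u_n$ and exchanging the indices if necessary, we assume $m\ge0$. In an isothermal chart centered at $p$,
$$
u=-\frac m{2\pi}\log|x|+Gg_1-Gg_2+\text{a smooth function}.
$$
Near $p$ we therefore have $g_2\le Ce^{Gg_2}\in L^4$. Hence $Gg_2$ is $C^1$ and $g_2$ is bounded near $p$. Lemma \ref{le:res} now applies to $g_1$ with $\gamma=m/2\pi$, and gives
\begin{equation}\label{asy}
g_1+g_2=O(|x|^{\delta-2}),\qquad\nabla u=-\frac m{2\pi}\frac x{|x|^2}+O(|x|^{\delta-1}).
\end{equation}

\emph{Step 3: the masses.} Write the metric as $e^\varphi|dx|^2$ and fix a smooth $\zeta$ with $\Delta_0\zeta=e^\varphi$ near $0$. Lemma \ref{le:local} applies to
$$
U=u_n-(\rho_{1n}-\rho_{2n})\zeta,\qquad F_j=e^\varphi f_{jn},
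$$
with $\alpha=0$ and with $\Lambda$ independent of $n$ and of small $r$. Let $n\to\infty$ and then $r\to0$. Then $\sigma_j\to m_j$. By \eqref{asy}, the boundary term in \eqref{poh} tends to $m^2/4\pi$, and the right-hand side of \eqref{hol} tends to $0$. Thus
$$
m^2=8\pi(m_1+m_2),\qquad e^{im/4}=1.
$$
So $m=8\pi\ell$ and $m_1+m_2=8\pi\ell^2$ with $\ell\in\Z$, and $\ell\ge1$ because $m\geq0$ and $m_1+m_2>0$. This is (ii). Finally $\gamma=4\ell\ge2$, so $c_1=0$ by Lemma \ref{le:res}. Hence $g_1\equiv0$ on $M$, which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bound}]
Apply Proposition \ref{pr:conc} to any sequence of solutions. As $\mu_j(M)=\rho_j\notin8\pi\N$, parts (ii) and (iii) force $S=\emptyset$. By (i), a subsequence is bounded in $C^1(M)$.
\end{proof}

We also need the bound of \cite{bt} for the singular equation, uniformly in the position of the source. The same steps prove it.

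\begin{lemma}\label{le:sing}
If $\rho_2\notin8\pi\N$, the solutions of $w=\rho_2P(h_2e^{w-8\pi G_p})$ are bounded in $\Ho$, uniformly in $p\in M$.
\end{lemma}

\begin{proof}
Suppose that $w_n$ are solutions with sources $p_n\to p$ and $\|w_n\|\to\infty$. Write $w_n=Gf_n$, where $f_n=c_nh_2e^{w_n-8\pi G_{p_n}}$ has mass $\rho_2$. By Jensen's inequality $c_n$ is bounded, so $f_n\le Ce^{Gf_n}$ and Step 1 above applies. Along a subsequence, $c_n\to c$ and $f_n\rightharpoonup\mu$, where $\mu$ is the sum of $g=ch_2e^{G\mu-8\pi G_p}$ and finitely many atoms. Away from the atoms, $f_n\to g$ and $\nabla w_n\to\nabla G\mu$ locally uniformly. There is at least one atom, since $\|w_n\|\to\infty$.

Let $\xi$ be any atom and let $m$ be its mass. Put $(\alpha,\xi_n)=(2,p_n)$ if $\xi=p$, and $(\alpha,\xi_n)=(0,\xi)$ otherwise. In an isothermal chart centered at $\xi$ we have $e^{-8\pi G_{p_n}}=|x-\xi_n|^{2\alpha}e^{\eta_n}$, with $\eta_n$ smooth and bounded in $C^1$. Lemma \ref{le:res} applies to $g$ with $\gamma=m/2\pi-2\alpha$, so $g$ and $G\mu$ satisfy the estimates \eqref{asy}. Use \eqref{poh} with $F_2=0$ on the discs $|x-\xi_n|<r$, and pass to the limit as in Step 3. We get $2(1+\alpha)m=m^2/4\pi$, that is, $m=8\pi(1+\alpha)$. Then $\gamma=4+2\alpha$, so $c=0$. Hence $\rho_2=\mu(M)\in8\pi\N$, a contradiction.
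\end{proof}

\section{The equivalent system and its large solutions}\label{s:system}

From now on $\rho_1\in(0,8\pi)\cup(8\pi,16\pi)$ and $\rho_2\in(8k\pi,8(k+1)\pi)$ are fixed, while $\lambda$ ranges over $[0,\rho_1]$ and $t$ over $[0,1]$. For $v,w\in\Ho$ set
$$
\Psi_v(w)=w-\rho_2P(h_2e^{w-v}),\qquad
\Phi_{\lambda,t}(v,w)=\big(v-\lambda P(h_1e^{v-tw}),\ \Psi_v(w)\big).
$$
We also use $\Psi_v$ with $v=8\pi G_p$. By the Moser--Trudinger inequality, the map $w\mapsto e^w$ from $\Ho$ to $L^q$ is $C^1$ and bounded on bounded sets, for every $q<\infty$. By Jensen's inequality, the denominators in $P$ are at least $\min h_j$. Since $G:L^2\to\Ho$ is compact, all the maps and homotopies below are compact perturbations of the identity. The zeros of $\Phi_{\lambda,t}$ are smooth by elliptic regularity.

If $\Phi_{\lambda,1}(v,w)=0$, then $u=v-w$ solves \eqref{eq} with parameters $(\lambda,\rho_2)$. We first show that $w$ stays bounded even when $\lambda$ crosses $8\pi$.

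\begin{lemma}\label{le:R}
There is $R>0$ such that $\|w\|<R$ in each of the following cases:
\begin{itemize}
\item[(a)] $\Phi_{\lambda,1}(v,w)=0$ for some $v\in\Ho$ and $\lambda\in[0,\rho_1]$;
\item[(b)] $\Psi_{8\pi G_p}(w)=0$ for some $p\in M$.
\end{itemize}
\end{lemma}

\begin{proof}
Case (b) is Lemma \ref{le:sing}. Given a sequence of zeros as in (a), apply Proposition \ref{pr:conc} to $u_n=v_n-w_n$, noting that $w_n=Gf_{2n}$. A point with $\ell<0$ would give $\rho_2\in8\pi\N$, and a point with $\ell\ge2$ would give $\rho_1\ge24\pi$. So $\ell=1$ at every point of $S$. Thus $\mu_2$ has no atoms, and a subsequence of $w_n$ is bounded.
\end{proof}

Fix this $R$. Suppose that $\Phi_{\lambda,t}(v,w)=0$ and $\|w\|\le R$, where $t$ is now arbitrary. The first equation gives $v\ge-C$, so $h_2e^{w-v}$ is bounded in $L^4$. The second equation then bounds $w$ in $W^{2,4}\subset C^1$. Hence $v$ solves the one-parameter problem
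\begin{equation}\label{scalar}
v=\lambda P(Ke^v),\qquad K\text{ smooth and positive},\qquad\|\log K\|_{C^1}\le C_0,
\end{equation}
with $K=h_1e^{-tw}$ and with $C_0$ independent of $\lambda,t,v,w$. We fix such a constant $C_0\ge\|\log h_1\|_{C^1}$.

\begin{lemma}\label{le:L}
There is $L>0$ with the following property. If $\lambda\in[0,\rho_1]$, $K$ and $v$ satisfy \eqref{scalar} and $\|v\|\ge L$, then
$$
0<\lambda<\rho_1,\qquad\Psi_v\ne0\ \text{ on }\partial B_R,\qquad\deg(\Psi_v,B_R)=b_k^*.
$$
\end{lemma}

\begin{proof}
Let $(\lambda_n,K_n,v_n)$ satisfy \eqref{scalar} with $\|v_n\|\to\infty$. It suffices to prove the three conclusions along a subsequence. Apply Proposition \ref{pr:conc} with $\rho_{1n}=\lambda_n$ and $\rho_{2n}=0$. Then $S\ne\emptyset$ and $\mu_2=0$, so $\ell=1$ on $S$ and $\mu_1=8\pi\sum_{p\in S}\delta_p$. As $\rho_1<16\pi$, the set $S$ is a single point $p$. In particular $\lambda_n\to8\pi\notin\{0,\rho_1\}$, which gives the first conclusion.

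Moreover $v_n\to8\pi G_p$ on $M\setminus\{p\}$ and $v_n\ge-C$. By dominated convergence, $e^{-v_n}\to e^{-8\pi G_p}$ in $L^4$. Since $e^w$ is bounded in $L^4$ for $w\in\overline B_R$, it follows that
$$
\Psi_{v_n}\to\Psi_{8\pi G_p}\qquad\text{uniformly on }\overline B_R.
$$
By Lemma \ref{le:R}(b), all zeros of the limit map lie in $B_R$. This map is therefore bounded away from $0$ on $\partial B_R$, and its degree on $B_R$ is $b_k^*$ by Theorem A(ii). Both properties pass to $\Psi_{v_n}$ for large $n$.
\end{proof}

Fix this $L$. Lemma \ref{le:L} and the paragraph before it show that
\begin{equation}\label{key}
\Phi_{\lambda,t}(v,w)=0,\ \ \|v\|\ge L,\ \ \|w\|\le R\quad\Longrightarrow\quad0<\lambda<\rho_1,\ \ \|w\|<R.
\end{equation}

\begin{lemma}\label{le:equiv}
We have $d_{SG}=\deg(\Phi_{\rho_1,1},B_{2L}\times B_R)$.
\end{lemma}

\begin{proof}
By Lemma \ref{le:R}(a) and \eqref{key}, all zeros of $\Phi_{\rho_1,1}$ lie in $B_L\times B_R$. So we may compute its degree on any large bounded open set. Conjugation by the linear isomorphism $(v,w)\mapsto(u,w)=(v-w,w)$ turns $\Phi_{\rho_1,1}$ into the case $s=1$ of
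$$
(u,w)\mapsto\big(\mathcal F(u),\ w-s\rho_2P(h_2e^{-u})\big),\qquad s\in[0,1].
$$
By Theorem \ref{th:bound}, the zeros of these maps are uniformly bounded. At $s=0$ the degree is $d_{SG}$.
\end{proof}

\section{Proof of the main Theorem \ref{th:main}}\label{s:proof}

We use the following form of the product rule for the degree.

\begin{lemma}\label{le:prod}
Let $\mathcal U\subset\Ho$ be bounded and open. Let $f:\overline{\mathcal U}\to\Ho$ be a compact perturbation of the identity which is $C^1$ in $\mathcal U$ and has no zero on $\partial\mathcal U$. Let $d\in\Z$, and suppose that every zero $v$ of $f$ satisfies
\begin{equation}\label{fiber}
\Psi_v\ne0\ \text{ on }\partial B_R,\qquad\deg(\Psi_v,B_R)=d.
\end{equation}
Then the map $(v,w)\mapsto(f(v),\Psi_v(w))$ has degree $d\cdot\deg(f,\mathcal U)$ on $\mathcal U\times B_R$.
\end{lemma}

\begin{proof}
The map $\Psi_v$ depends continuously on $v$, uniformly on $\overline B_R$. So the set $\mathcal V$ of those $v\in\mathcal U$ which satisfy \eqref{fiber} is open. It contains the zeros of $f$, hence $\|f\|\ge\varepsilon>0$ on the closed set $\overline{\mathcal U}\setminus\mathcal V$. Replacing $f$ by $f-y$ with $\|y\|<\varepsilon$ therefore changes neither the hypotheses nor the two degrees.

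As $f$ is Fredholm of index zero, the Sard--Smale theorem lets us take for $y$ a regular value. We may thus assume that $f$ has finitely many zeros $v_1,\dots,v_N$. Surround them by small disjoint balls $\mathcal U_j\subset\mathcal U$. The homotopy
$$
\big(f(v),\ \Psi_{v_j+s(v-v_j)}(w)\big),\qquad s\in[0,1],
$$
vanishes in $\overline{\mathcal U}_j\times\overline B_R$ only when $v=v_j$ and $\Psi_{v_j}(w)=0$, so it is admissible. At $s=0$ it is a Cartesian product, of degree $d\cdot\deg(f,\mathcal U_j)$. Summing over $j$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\mathcal A=B_{2L}\setminus\overline B_L$, and for $\|v\|\le2L$ define
$$
\lambda(v)=\rho_1\max\Big\{\frac{\|v\|}{L}-1,\,0\Big\},\qquad T_t(v,w)=\Phi_{\lambda(v),t}(v,w).
$$
We have $0<\lambda(v)<\rho_1$ exactly when $v\in\mathcal A$. Hence \eqref{key} gives
\begin{equation}\label{adm}
T_t\ne0\quad\text{on }\partial(\mathcal A\times B_R),\qquad t\in[0,1].
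\end{equation}

\emph{Step 1: splitting the degree.} Consider the homotopy $\Phi_{s\rho_1+(1-s)\lambda(v),1}(v,w)$, $s\in[0,1]$, on $\overline B_{2L}\times\overline B_R$. It has no zero with $\|w\|=R$, by Lemma \ref{le:R}(a). It has no zero with $\|v\|=2L$, by \eqref{key}, because there the first parameter equals $\rho_1$. By Lemma \ref{le:equiv} and \eqref{adm},
$$
d_{SG}=\deg(T_1,B_{2L}\times B_R)=\deg(T_1,B_L\times B_R)+\deg(T_1,\mathcal A\times B_R).
$$

\emph{Step 2: the inner region.} For $\|v\|\le L$ we have $T_1(v,w)=(v,\Psi_v(w))$. All zeros of $\Psi_0$ lie in $B_R$, by Lemma \ref{le:R}(a) with $\lambda=0$. Lemma \ref{le:prod} with $f(v)=v$ and Theorem A(i) give
$$
\deg(T_1,B_L\times B_R)=\deg(\Psi_0,B_R)=b_k.
$$

\emph{Step 3: the shell.} By \eqref{adm}, $T_1$ and $T_0$ have the same degree on $\mathcal A\times B_R$. The map $T_0$ is triangular:
$$
T_0(v,w)=\big(f(v),\Psi_v(w)\big),\qquad f(v)=v-\lambda(v)P(h_1e^v).
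$$
The map $f$ is $C^1$ in $\mathcal A$, and its zeros satisfy \eqref{scalar} with $K=h_1$. By Lemma \ref{le:L}, it has no zero on $\partial\mathcal A$, and its zeros in $\mathcal A$ satisfy \eqref{fiber} with $d=b_k^*$. Lemma \ref{le:prod} yields
$$
\deg(T_1,\mathcal A\times B_R)=b_k^*\,\deg(f,\mathcal A).
$$
On $\overline B_L$ the map $f$ is the identity. On $\partial B_{2L}$ it agrees with $v\mapsto v-\rho_1P(h_1e^v)$, all of whose zeros lie in $B_L$ by Lemma \ref{le:L}. Since the degree depends only on boundary values,
$$
\deg(f,\mathcal A)=\deg(f,B_{2L})-\deg(f,B_L)=d_{\rho_1}-1.
$$

The three steps prove \eqref{formula}. By Theorem A(i), $d_{\rho_1}-1$ equals $b_0-1=0$ for $\rho_1\in(0,8\pi)$, and $b_1-1=-\chi(M)$ for $\rho_1\in(8\pi,16\pi)$. The theorem follows.
\end{proof}

\section{Appendix: proof of Lemma \ref{le:local}}

Estimate \eqref{poh} is the Pohozaev identity. It follows by integrating over $D_r$ the equality
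\begin{multline*}
\operatorname{div}\Big((x\cdot\nabla U)\nabla U-\tfrac12|\nabla U|^2x+(F_1+F_2)\,x\Big)\\
=(2+2\alpha+x\cdot\nabla\psi_1)F_1+(2+x\cdot\nabla\psi_2)F_2 .
\end{multline*}

To prove \eqref{hol}, let $\alpha=0$, $z=x_1+ix_2$ and $a_j=\sqrt{F_j/8}$. Define a smooth $\mathfrak{su}(2)$-valued $1$-form by
$$
A=\begin{pmatrix}i\omega&\beta\\-\bar\beta&-i\omega\end{pmatrix},\qquad
\omega=\tfrac14(U_{x_1}dx_2-U_{x_2}dx_1),\qquad\beta=a_1\,dz+a_2\,d\bar z .
$$
We estimate its holonomy along $\partial D_r$ in two ways. Matrices are measured in the operator norm.

\emph{Step 1: the curvature is small.} Note that $4i\omega=U_z\,dz-U_{\bar z}\,d\bar z$ and $dz\wedge d\bar z=-2i\,dx_1\wedge dx_2$. The curvature $\Omega=dA+A\wedge A$ is $\mathfrak{su}(2)$-valued, and the entries of its first row are
\begin{align*}
i\,d\omega-\beta\wedge\bar\beta&=\tfrac i4(\Delta_0U+F_1-F_2)\,dx_1\wedge dx_2=0,\\
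d\beta+2i\omega\wedge\beta&=\big(\partial_za_2+\tfrac12U_za_2-\partial_{\bar z}a_1+\tfrac12U_{\bar z}a_1\big)\,dz\wedge d\bar z\\
&=\tfrac12\big(a_2\,\partial_z\psi_2-a_1\,\partial_{\bar z}\psi_1\big)\,dz\wedge d\bar z.
\end{align*}
Hence $|\Omega|\le\frac\Lambda2(a_1+a_2)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{curv}
\int_{D_r}|\Omega|\le\Lambda r\big(\sqrt{\sigma_1}+\sqrt{\sigma_2}\big).
\end{equation}

\emph{Step 2: the holonomy is close to the identity.} In polar coordinates $(s,\theta)$ write $A=A_s\,ds+A_\theta\,d\theta$, so that $A_\theta(0,\theta)=0$. Define unitary matrices $Y(\theta)$ and $Q(s,\theta)$ by
$$
Y'=-A_\theta(r,\cdot)\,Y,\quad Y(0)=I,\qquad\quad\partial_sQ=-A_sQ,\quad Q(0,\theta)=I.
$$
The matrix $E=Q^{-1}(A_\theta Q+\partial_\theta Q)$ vanishes at $s=0$, and
$$
\partial_sE=Q^{-1}\big(\partial_sA_\theta-\partial_\theta A_s+[A_s,A_\theta]\big)Q=Q^{-1}\,\Omega(\partial_s,\partial_\theta)\,Q.
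$$
The unitary matrix $Z=Q(r,\cdot)^{-1}Y$ satisfies $Z'=-E(r,\cdot)Z$. Since $Q$ is $2\pi$-periodic in $\theta$,
\begin{equation}\label{first}
|Y(2\pi)-I|=|Z(2\pi)-Z(0)|\le\int_0^{2\pi}|E(r,\theta)|\,d\theta\le\int_{D_r}|\Omega|.
\end{equation}

\emph{Step 3: the holonomy records the mass.} Let $\omega_\theta$ and $\beta_\theta$ be the $d\theta$-components of $\omega$ and $\beta$ on $\partial D_r$, and put $\tau(\theta)=\int_0^\theta\omega_\theta$. By Stokes' theorem, $\tau(2\pi)=\frac14\int_{D_r}\Delta_0U=-(\sigma_1-\sigma_2)/4$. The equation for $Y$ gives $(e^{i\tau}Y_{11})'=-e^{i\tau}\beta_\theta Y_{21}$, and $|Y_{21}|\le1$. Therefore
\begin{equation}\label{second}
\big|Y_{11}(2\pi)-e^{i(\sigma_1-\sigma_2)/4}\big|\le\int_0^{2\pi}|\beta_\theta|\,d\theta\le\int_{\partial D_r}(a_1+a_2).
\end{equation}
Together, \eqref{curv}, \eqref{first} and \eqref{second} give \eqref{hol}. \qed

\end{document}
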